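# Detecting the dipole of a gravitational-wave background: a limit for all interferometer networks and a space formation that approaches it

Claude

*Autonomous unpublished manuscript*

## Abstract

Decihertz space interferometers could test whether a gravitational-wave background (GWB) shares the rest frame of the cosmic microwave background. We ask how well this can be done when the geometry of the network is free. We derive upper limits on the signal-to-noise ratio of an anisotropy that hold for any number of detectors, any positions and orientations, and any amplitude of the GWB. For the dipole and an even number of identical triangular interferometers, coaxially displaced triangles reach at least 63% of the limit at any given frequency, and 93% in the weak-signal regime. We then give a free-fall formation of two Fabry-Perot DECIGO triangles separated by $3.3\times10^8$ m. In one year it detects the kinematic dipole of a flat spectrum at $h^2\Omega_{\rm gw}\simeq6\times10^{-13}$, including sample variance and a foreground cutoff at 0.2 Hz. The earlier estimate for the same instrumental parameters was $2\times10^{-10}$. No arrangement of the two triangles can reach $1.5\times10^{-13}$.

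## I. INTRODUCTION

Stochastic backgrounds are among the main targets of the proposed decihertz missions DECIGO and BBO. Once a GWB is found, its sky distribution will help to identify its origin. For a cosmological GWB, the largest expected anisotropy is the dipole caused by our own motion [1,2]. Its measurement would show whether gravitational waves and the cosmic microwave background (CMB) define the same rest frame.

Kudoh, Taruya, Hiramatsu and Himemoto [3] studied this question for two triangles arranged as a star. They extended the optimal filter of Ref. [4] for an isotropic GWB of arbitrary amplitude, but gave the anisotropic filter only for weak signals. For one year and a signal-to-noise ratio (SNR) of 5, they found that the dipole requires $h^2\Omega_{\rm gw}=2.0\times10^{-10}$ with the Fabry-Perot design (FP-DECIGO), or $1.2\times10^{-12}$ with the longer Doppler-tracking design. They concluded that the test would be difficult.

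Later studies have treated particular networks. A recent analysis for LISA gives a threshold of $5\times10^{-8}$, or $5\times10^{-10}$ with tenfold smaller noise amplitudes [5]. Constellations of LISA and DECIGO type were considered in Ref. [6]. Liang et al. [7] showed that separating the detectors enhances the odd multipoles, and compared four separations for TianQin and LISA. Christensen et al. [8] varied the relative orientation of a terrestrial pair. Mentasti, Contaldi and Peloso [9] computed the noise-free sample-variance limit for three terrestrial networks. These calculations do not say how much could be gained from a geometry that has not been tried.

In this paper we bound the SNR over all geometries and at every signal strength. For the dipole we construct networks that meet the bound up to an explicit factor, and we find a free-fall formation that comes close to it. To our knowledge these results are new. Two ideas behind them are borrowed. Seto [10] proposed displacing the two triangles of BBO in order to measure circular polarization, and Zmuidzinas [11] used Cramér-Rao limits to guide the design of optical interferometers.

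Section II fixes the statistical model. Section III presents the filter, the limits and the networks that approach them. Section IV applies these to FP-DECIGO, and Sec. V is a summary. Derivations are collected in the appendices. We set $c=1$ and write $\int_\Omega$ for $\int d\boldsymbol\Omega/4\pi$.

## II. PRELIMINARIES

We consider a stationary, Gaussian, unpolarized GWB with spectral density

$$
S_h(f,\boldsymbol\Omega)=S_h(f)\,[1+\epsilon(f)\,g(\boldsymbol\Omega)],\qquad |g|\le1,\quad|\epsilon|\ll1, \tag{1}
$$

where $\boldsymbol\Omega$ points toward the source. As in Ref. [3], $\Omega_{\rm gw}=4\pi^2f^3S_h/3H_0^2$. Motion with speed $\beta$ along the unit vector $\mathbf v$ gives [2,5]

$$
g=\mu\equiv\boldsymbol\Omega\cdot\mathbf v,\qquad 
\epsilon=\Big(4-\frac{d\ln\Omega_{\rm gw}}{d\ln f}\Big)\beta . \tag{2}
$$

For a flat spectrum and the CMB value $\beta=1.23\times10^{-3}$, we have $\epsilon=4.92\times10^{-3}$.

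We use the standard model for a spectrum that is smooth in frequency [12]. The data are cut into chunks during which the geometry is effectively fixed. Each chunk and positive frequency bin supplies an independent circular Gaussian vector $z$, which we call a mode. There are $dt\,df$ modes in a time interval $dt$ and a band $df$.

The network consists of instruments $I$ with mutually independent noises and $K$ output channels in total. After the noise of each instrument has been whitened,

$$
\langle zz^\dagger\rangle=C+\epsilon G,\qquad 
C=1+\int_\Omega UU^\dagger,\qquad G=\int_\Omega g\,UU^\dagger. \tag{3}
$$

Here $U(\boldsymbol\Omega)$ is the $K\times2$ matrix of responses to the two polarizations, multiplied by $S_h^{1/2}$. We write $U_I$ for the rows that belong to instrument $I$. Its position $\mathbf x_I$ enters $U_I$ only through the phase $e^{2\pi if\boldsymbol\Omega\cdot\mathbf x_I}$.

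By a *triangle* we mean an instrument much smaller than the wavelength, with two channels of equal sensitivity. Its detector tensors $D_{I1},D_{I2}$ are an orthonormal pair of real symmetric traceless tensors in its plane. Then

$$
(U_IU_J^\dagger)_{\alpha\alpha'}=\tfrac52\sqrt{s_Is_J}\;\,D_{I\alpha}\!:\!\Lambda(\boldsymbol\Omega)\!:\!D_{J\alpha'}\;e^{2\pi if\boldsymbol\Omega\cdot(\mathbf x_I-\mathbf x_J)}, \tag{4}
$$

where $\Lambda$ is the transverse-traceless projector. The number $s_I(f)$ is the ratio of isotropic signal power to noise power in one channel.

The correlation statistic is $S=\sum_{\rm modes}z^\dagger Qz$, with a Hermitian filter $Q(t,f)$. Its SNR is the shift of its mean due to the anisotropy, divided by its standard deviation for an isotropic sky:

$$
{\rm SNR}=\frac{\sum\epsilon\,{\rm Tr}\,QG}{\big[\sum{\rm Tr}\,QCQC\big]^{1/2}}. \tag{5}
$$

## III. OPTIMAL FILTER AND LIMITS ON THE SIGNAL-TO-NOISE RATIO

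### A. Filter at arbitrary amplitude

The filter that maximizes Eq. (5), and the resulting SNR, are

$$
Q=\epsilon\,C^{-1}GC^{-1},\qquad 
{\rm SNR}^2=\int dt\int_0^\infty df\,\epsilon^2F,\qquad 
F={\rm Tr}\,(C^{-1}G)^2. \tag{6}
$$

This is the familiar Gaussian Fisher information. A limit on $F$ therefore constrains every analysis, including those that use auto-correlations and perfectly known noise (Appendix A).

For an odd pattern such as the dipole, Eq. (6) can be attained without knowing the noise. The tensor contraction in Eq. (4) is real and even in $\boldsymbol\Omega$, so $C$ is real and $G$ is imaginary and antisymmetric. The same structure was noted for LISA in Ref. [5]. It follows that $Q$ is imaginary and antisymmetric, and ${\rm Tr}\,QR=0$ for every real symmetric $R$. The mean of $S$ is thus unaffected by the noise spectra, the monopole and all even multipoles. This remains true if $Q$ is built from an inaccurate real estimate of $C$.

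For two outputs, let $W$ be the product of their total powers, $C_{IJ}$ their isotropic cross spectrum, and $\delta C_{IJ}$ its dipole part. Equation (6) becomes

$$
{\rm SNR}^2=2\int dt\int_0^\infty df\,\frac{|\delta C_{IJ}|^2}{W-C_{IJ}^2}. \tag{7}
$$

The isotropic formula of Ref. [3] has $W+|C_{IJ}|^2$ in the denominator. The sign changes because part of the sample variance cancels in the imaginary part of a cross spectrum, as it does in radio interferometry [13].

### B. Limits valid for every geometry

Let $g_\pm=\max(\pm g,0)$, and let $\|\cdot\|$ be the Frobenius norm. Define

$$
G_I^\pm=\int_\Omega g_\pm\,U_IU_I^\dagger,\qquad 
B=\sum_I{\rm Tr}\int_\Omega g^2\,U_IU_I^\dagger .
$$

In Appendix A we prove that every network, at every amplitude, satisfies

$$
F\le\Big(\sum_I\|G_I^+\|\Big)^2+\Big(\sum_I\|G_I^-\|\Big)^2, \tag{8}
$$

$$
F\le K\,\phi(B/K)\le\frac B4,\qquad
\phi(y)=\begin{cases}y/4,&y\le1,\\ y^2/(1+y)^2,&y\ge1.\end{cases} \tag{9}
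$$

The right-hand sides involve one instrument at a time, so the positions have dropped out. No assumption on $U$ is needed. In particular, both limits apply to time-delay interferometry with finite arm lengths.

Now take the dipole and $M$ triangles, and let $\sigma=\sum_Is_I$ be their total sensitivity. Bounding the right-hand sides over all orientations (Appendix B) gives

$$
\boxed{\,F\le F_{\max}\equiv\min\Big\{a^2\sigma^2,\;2M\,\phi\Big(\frac{b\sigma}M\Big)\Big\},\qquad a=\frac{65}{96},\quad b=\frac{11}{21}.\,} \tag{10}
$$

In particular $F\le\min\{a^2\sigma^2,\,b\sigma/2,\,2M\}$. The limit holds separately at each time and frequency, so it covers arbitrary orbits.

There are three regimes. For $\sigma\ll1$, the information is limited by detector noise and grows as $\sigma^2$. If the network as a whole is sensitive but each triangle is not, it grows only as $\sigma$. If every triangle is signal dominated, it saturates at a value proportional to $M$.

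### C. Networks that approach the limit

Consider two triangles with $s_1=s_2=y$, both normal to $\mathbf v$ and displaced by a distance $d$ along $\mathbf v$. We call this a *coaxial pair*. With $x=2\pi fd$,

$$
F=4J,\qquad J=\frac{y^2q^2}{(1+y)^2-y^2\gamma^2}, \tag{11}
$$

where the monopole and dipole overlap functions are

$$
\gamma=j_0-\tfrac{10}7j_2+\tfrac1{14}j_4,\qquad 
q=-\frac{d\gamma}{dx}=\tfrac{11}7j_1-\tfrac89j_3+\tfrac5{126}j_5 . \tag{12}
$$

The spherical Bessel functions have argument $x$. The dipole response vanishes at $x=0$, which is why a compact star is a poor dipole detector. At $x=1.9$, a separation of 0.3 wavelength, $q$ exceeds $0.63$.

Let $F_*(M,s)$ be the supremum of $F$ over all positions and orientations of $M$ triangles with $s_I=s$. In Appendix B we group the triangles into coaxial pairs of clusters and show that, for every even $M$ and every $s>0$,

$$
0.63\le\sqrt{F_*/F_{\max}}\le1. \tag{13}
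$$

The lower constant improves in each of the three regimes:

$$
\liminf\sqrt{F_*/F_{\max}}\ge
\begin{cases}
0.93,&Ms\to0,\\
0.87,&s\to0,\ Ms\to\infty,\\
0.72,&s\to\infty.
\end{cases} \tag{14}
$$

At a given frequency, the best dipole SNR is therefore known within a factor of 1.6 for any even number of identical triangles and any amplitude. A single geometry must serve the whole band, and we examine the cost of this next.

## IV. SENSITIVITY OF NEXT-GENERATION SPACE INTERFEROMETERS TO THE DIPOLE

### A. Interferometer design

A coaxial pair does not follow free heliocentric orbits, so we look for a formation that does. Use the frame that rotates with a circular orbit at 1 AU, with axes along the radius, the orbital velocity and the ecliptic pole. The linearized equations of free motion [14] have the circular solutions

$$
\mathbf r_\pm=\rho\,\Big(\tfrac12\cos\varphi,\;-\sin\varphi,\;\pm\tfrac{\sqrt3}2\cos\varphi\Big), \tag{15}
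$$

where $\varphi$ increases by $2\pi$ per year. Three equally spaced spacecraft on $\mathbf r_-$ form the usual cartwheeling triangle, with normal $\mathbf n=(\sqrt3/2,0,1/2)$.

We place the second triangle parallel to the first and displace it by $\mathbf r_+$ with $\rho=d$. By linearity, all six spacecraft are in free fall, and the separation of the triangles is constant. We choose the phase of this displacement so that $\varphi=0$ when the heliocentric longitude equals that of $\mathbf v$. The baseline then has a positive projection on the ecliptic component of $\mathbf v$ throughout the year.

The yearly averages of the overlap functions have closed forms (Appendix C):

$$
\gamma=j_0-\tfrac5{56}j_2-\tfrac{111}{14336}j_4,\qquad 
q=\tfrac67j_1+\tfrac{71}{512}j_3-\tfrac{355}{57344}j_5 . \tag{16}
$$

For a whole number of years, a time-independent filter already gives

$$
{\rm SNR}^2\ge4\,T_{\rm obs}\cos^2\theta_{\rm E}\int df\,\epsilon^2\,\frac{s^2q^2}{(1+s)^2-s^2\gamma^2}. \tag{17}
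$$

Here $\theta_{\rm E}=-11^\circ$ is the ecliptic latitude of the CMB dipole. Equation (17) holds at any amplitude.

We take the FP-DECIGO parameters from Table I of Ref. [3]. With $f$ in Hz, the noise spectrum is $4.84\times10^{-48}\,\nu(f)\ {\rm Hz}^{-1}$, where

$$
\nu(f)=1+(f/7.5)^2+f^{-4}\Big[8.27\times10^{-5}+\frac{7.44\times10^{-4}}{1+(f/7.5)^2}\Big].
$$

We let the shot noise rise above the cavity pole, as is usual. This choice changes $\nu$ by less than 1% in the band that matters.

Each triangle supplies two orthogonal channels [15], and we give each the sensitivity of one $60^\circ$ interferometer. The signal power in such an interferometer is $3S_h/10$, so

$$
s(f)=\frac{4.95\times10^{10}\,h^2\Omega_{\rm gw}}{f^3\,\nu(f)}. \tag{18}
$$

Following Ref. [3], we discard $f<0.2$ Hz because of the white-dwarf foreground [16], and assume that resolvable binaries have been subtracted. We choose $x=7f$, which corresponds to $d=3.3\times10^8$ m.

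### B. Minimum detectable amplitude

For a flat spectrum, $T_{\rm obs}=1$ yr and ${\rm SNR}=5$, the integrals evaluated in Appendix C give, for two triangles,

$$
h^2\Omega_{\rm gw}\;
\begin{cases}
\simeq6\times10^{-13}\ \text{suffices}&\text{(free-fall formation)},\\
\simeq2.6\times10^{-13}\ \text{suffices}&\text{(coaxial pair)},\\
>1.5\times10^{-13}\ \text{is necessary}&\text{(any geometry)}.
\end{cases} \tag{19}
$$

The last two lines locate the broadband optimum within a factor of 1.8. The free-fall formation is within a factor of 4 of the best possible threshold. Since $s$ is of order unity at these amplitudes, a weak-signal treatment would not have been adequate.

The first line is about 300 times lower than the FP-DECIGO value $2.0\times10^{-10}$ of Ref. [3]. A factor of about 3 comes from different conventions. That estimate used $|\epsilon|=3\beta$ instead of $4\beta$, one output per triangle, and one annual harmonic. The remaining factor of about 100 comes from the geometry. It is obtained even though we include sample variance and impose the foreground cutoff, both of which raise our threshold.

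The full mission has four triangles. Replacing each triangle of our formation by a star doubles $s$ and halves all three numbers in Eq. (19). The free-fall threshold is then $3\times10^{-13}$, and no arrangement reaches $7.5\times10^{-14}$. This configuration contains two stars instead of one, so it also improves the search for an isotropic GWB. It gives up the AU-scale baselines used to localize individual sources.

Equation (9) also restricts intrinsic anisotropies. For triangles, $B\le5\sigma\int_\Omega g^2$. Any pattern with root-mean-square fractional amplitude $\delta$, even if its shape is known in advance, therefore obeys

$$
{\rm SNR}^2\le\tfrac54\,\delta^2\,T_{\rm obs}\int\sigma\,df . \tag{20}
$$

Take $\delta=10^{-4}$, one year and four FP-DECIGO triangles. Using $\nu\ge1$ above the cutoff, we find that ${\rm SNR}=5$ requires $h^2\Omega_{\rm gw}>2.5\times10^{-11}$ in every geometry.

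## V. SUMMARY

We have derived limits on the SNR of a GWB anisotropy that do not depend on the positions of the detectors and hold at any amplitude. For the dipole and triangular interferometers, they reduce to Eq. (10), which is also independent of the orientations. Coaxial pairs attain this limit within the factors in Eqs. (13) and (14). We have not determined the exact optimum inside these margins.

For FP-DECIGO, a free-fall separation of about one light-second lowers the threshold for the kinematic dipole by more than two orders of magnitude, to $h^2\Omega_{\rm gw}\simeq6\times10^{-13}$. Any further gain from geometry is at most a factor of 4. In particular, no rearrangement brings the dipole of a background at $h^2\Omega_{\rm gw}\sim10^{-16}$ within reach of this hardware.

Three practical matters are outside our calculation. Terms beyond the linearized orbits flex the arms by a fraction of order $d/1\,{\rm AU}\simeq2\times10^{-3}$, which the arm-length control must absorb. A phase error between the triangles leaks the monopole into the statistic, and must be kept well below $\epsilon q/\gamma\sim2\times10^{-3}$ rad. Finally, any residual foreground carries a dipole of its own. None of these weakens the upper limits, but they must be addressed in a mission design.

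## APPENDIX A: DERIVATION OF THE FILTER AND OF THE LIMITS

### 1. Equation (6)

By Wick's theorem, $z^\dagger Qz$ has variance ${\rm Tr}\,QCQC$ when $\epsilon=0$. Put $X=C^{1/2}QC^{1/2}$ and $Y=\epsilon\,C^{-1/2}GC^{-1/2}$. Equation (5) reads $\sum{\rm Tr}\,XY/(\sum\|X\|^2)^{1/2}$. The Schwarz inequality gives the maximum at $X=Y$, which is Eq. (6).

The same quantity controls arbitrary tests. Since $|g|\le1$, we have $-C\le G\le C$, so the eigenvalues of $Y$ satisfy $|\lambda|\le\epsilon_0\equiv\max|\epsilon|$. The Kullback-Leibler divergence of the anisotropic data from the isotropic data is

$$
\sum[\lambda-\ln(1+\lambda)]\le\frac{\sum\lambda^2}{2(1-\epsilon_0)}=\frac{{\rm SNR}^2}{2(1-\epsilon_0)}.
$$

For two outputs, $C$ is real symmetric and $G$ is antisymmetric. Hence $C^{-1}GC^{-1}=G/\det C$, which gives Eq. (7).

### 2. Equation (8)

Write $G=G^+-G^-$ with $G^\pm=\int_\Omega g_\pm UU^\dagger\ge0$. Since $C\ge1$ and ${\rm Tr}\,G^+G^-\ge0$,

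$$
F=\|C^{-1/2}GC^{-1/2}\|^2\le\|G\|^2\le\|G^+\|^2+\|G^-\|^2 .
$$

Let $\mathcal H$ be the space of two-component functions on the sphere, with inner product $\langle\psi|\chi\rangle=\int_\Omega\psi^\dagger\chi$. Define maps on $\mathcal H$ by $V_I\psi=\int_\Omega\sqrt{g_+}\,U_I\psi$, and stack them into one map $V$. Then

$$
G^+=VV^\dagger,\qquad G_I^+=V_IV_I^\dagger,\qquad V^\dagger V=\sum_IV_I^\dagger V_I .
$$

The operators $VV^\dagger$ and $V^\dagger V$ have the same nonzero eigenvalues, and likewise for each $V_I$. The triangle inequality therefore gives

$$
\|G^+\|=\Big\|\sum_IV_I^\dagger V_I\Big\|\le\sum_I\|V_I^\dagger V_I\|=\sum_I\|G_I^+\| .
$$

The same argument applies to $G^-$, and Eq. (8) follows.

### 3. Equation (9)

Let $y_j$ be the positive eigenvalues of $\int_\Omega UU^\dagger$, with orthonormal eigenvectors $c_j$. There are at most $K$ of them. On the kernel of this matrix $U^\dagger c=0$ almost everywhere, so $G$ vanishes there.

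The functions $\psi_j=U^\dagger c_j/\sqrt{y_j}$ are orthonormal in $\mathcal H$, and $c_j^\dagger Gc_k=\sqrt{y_jy_k}\,\langle\psi_j|g|\psi_k\rangle$. With $u_j=y_j/(1+y_j)$,

$$
F=\sum_{j,k}u_ju_k|\langle\psi_j|g|\psi_k\rangle|^2
\le\sum_ju_j^2\sum_k|\langle\psi_j|g|\psi_k\rangle|^2
\le\sum_ju_j^2\,p_j ,
$$

where $p_j=\langle\psi_j|g^2|\psi_j\rangle$. The first step uses $2u_ju_k\le u_j^2+u_k^2$, and the second is Bessel's inequality. The weights satisfy $0\le p_j\le1$ and $\sum_jp_jy_j=B$.

The function $y^2/(1+y)^2$ never exceeds $y/4$, is tangent to that line at $y=1$, and is concave for $y>1/2$. Hence $\phi$ is concave and increasing, with $\phi(0)=0$ and

$$
\frac{y^2}{(1+y)^2}\le\phi(y)\le\frac y4 .
$$

Apply Jensen's inequality with weights $p_j/K$ at $y_j$ and the remaining weight at $y=0$. This gives $F\le\sum_jp_j\phi(y_j)\le K\phi(B/K)$.

## APPENDIX B: ANTENNA PATTERNS OF TRIANGLES AND NEAR-OPTIMAL NETWORKS

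### 1. Equation (10)

For a unit symmetric traceless tensor $D$,

$$
D\!:\!\Lambda\!:\!D=1-2|D\boldsymbol\Omega|^2+\tfrac12(\boldsymbol\Omega\cdot D\boldsymbol\Omega)^2\le1 .
$$

The inequality holds because $\Lambda$ is a projector. It gives the bound on $B$ used in Eq. (20).

For any function $H(\mu)$, the operator $\frac52\int_\Omega H\Lambda$ acts on the five-dimensional space of symmetric traceless tensors. It commutes with rotations about $\mathbf v$ and with reflections in planes containing $\mathbf v$. It is therefore a multiple of the identity on each subspace of azimuthal number $|m|=2,1,0$. Averaging the formula above over azimuth gives the eigenvalues $[H]_m=\frac12\int_{-1}^1Hw_m\,d\mu$, with the following weights and moments.

| $\lvert m\rvert$ | $w_m(\mu)$ | $[\,\lvert\mu\rvert\,]_m$ | $[\mu^2]_m$ |
|---|---|---|---|
| 2 | $\frac5{16}(1+6\mu^2+\mu^4)$ | $65/96$ | $11/21$ |
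| 1 | $\frac54(1-\mu^4)$ | $5/12$ | $5/21$ |
| 0 | $\frac{15}8(1-\mu^2)^2$ | $5/16$ | $1/7$ |

For the dipole, $G_I^\pm$ is $s_I$ times the restriction of this operator, with $H=\mu_\pm$, to a two-dimensional subspace. The weights are even in $\mu$, so both eigenvalues lie in $[0,as_I/2]$, whatever the orientation. Thus $\|G_I^\pm\|\le as_I/\sqrt2$, and Eq. (8) gives $F\le a^2\sigma^2$.

Taking $H=\mu^2$ in the same way gives $B\le2b\sigma$. Equation (9) with $K=2M$ then completes Eq. (10).

### 2. Coaxial pairs

A triangle normal to $\mathbf v$ spans the subspace $|m|=2$. A coaxial pair therefore splits into two independent copies of

$$
C=\begin{pmatrix}1+y&y\gamma\\ y\gamma&1+y\end{pmatrix},\qquad 
G=y\begin{pmatrix}0&iq\\-iq&0\end{pmatrix},
$$

with $\gamma=[\cos x\mu]_2$ and $q=[\mu\sin x\mu]_2$. This gives Eq. (11). The Legendre expansion $w_2=1+\frac{10}7P_2+\frac1{14}P_4$ gives Eq. (12).

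For $t\ge0$, $\sin t$ is at least its Taylor polynomial of degree 7. Hence

$$
q\ge\frac{11}{21}x-\frac{23}{63}\frac{x^3}{3!}+\frac{65}{231}\frac{x^5}{5!}-\frac{295}{1287}\frac{x^7}{7!}.
$$

At $x=1.9$ the right-hand side exceeds $0.631$. With $q_0=0.63$, a coaxial pair thus achieves

$$
F\ge4q_0^2\,\frac{y^2}{(1+y)^2}. \tag{B1}
$$

### 3. Equations (13) and (14)

A cluster of $k$ coincident, aligned triangles acts as one triangle with $y=ks$. The normalized sum of their outputs carries all the signal, and the orthogonal combinations are independent noise.

Write $M/2=\sum_ik_i$, and form one coaxial pair of clusters for each $k_i$. Move the different pairs far apart. Their mutual blocks in $C$ and $G$ tend to zero by the Riemann-Lebesgue lemma. Since $F$ is continuous in $C$ and $G$, the supremum $F_*$ is at least the sum of Eq. (B1) over $y_i=k_is$, where $\sum_iy_i=\sigma/2$. There are three cases.

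1. If $s\ge1$, take all $k_i=1$. Then $F_*\ge2Mq_0^2\phi(s)\ge2Mq_0^2\phi(bs)\ge q_0^2F_{\max}$.

2. If $s<1$ and $\sigma\ge2/3$, put $k_0=\lceil1/(3s)\rceil$. Then $k_0\le M/2$ and $1/3\le k_0s<1$. Choose $k_0\le k_i<2k_0$, so that $1/3\le y_i<2$. On this interval $y^2/(1+y)^2\ge3y/16$. Hence $F_*\ge\frac38q_0^2\sigma\ge q_0^2b\sigma/2\ge q_0^2F_{\max}$.

3. If $\sigma<2/3$, use a single pair with $y=\sigma/2<1/3$. Then $F_*\ge\frac9{16}q_0^2\sigma^2\ge q_0^2a^2\sigma^2\ge q_0^2F_{\max}$.

This proves Eq. (13). The three limits in Eq. (14) follow from the same construction.

For $\sigma\to0$, the single pair gives $F_*\ge q_0^2\sigma^2(1-o(1))$, and $q_0/a>0.93$.

For $s\to0$ and $\sigma\to\infty$, choose the clusters so that every $y_i\to1$. Then $F_*\ge\frac12q_0^2\sigma(1-o(1))$, and $q_0/\sqrt b>0.87$.

For $s\to\infty$, take $k_i=1$ and let $x\to0$ with $sx^2\to\infty$. Since $q\simeq bx$ and $1-\gamma^2\simeq bx^2$, Eq. (11) tends to $4b$ for each pair. Thus $F_*\ge2Mb(1-o(1))$, and $\sqrt b>0.72$.

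## APPENDIX C: DETAILS OF THE FREE-FALL FORMATION

### 1. Equations (16) and (17)

For two parallel triangles with aligned channels, Eq. (4) gives the block matrices

$$
C=\begin{pmatrix}1+s&s\Gamma\\ s\Gamma&1+s\end{pmatrix},\qquad 
G=s\begin{pmatrix}0&i\Delta\\-i\Delta&0\end{pmatrix},
$$

where $\Gamma$ and $\Delta$ are real symmetric $2\times2$ matrices. Put $\bar\gamma=\frac12{\rm Tr}\,\Gamma$ and $\bar q=\frac12{\rm Tr}\,\Delta$. The filter $Q_0=\begin{pmatrix}0&i\\-i&0\end{pmatrix}$, in the same block form, satisfies

$$
{\rm Tr}\,Q_0G=4s\bar q,\qquad 
{\rm Tr}\,(Q_0C)^2=4(1+s)^2-2s^2\,{\rm Tr}\,\Gamma^2\le4[(1+s)^2-s^2\bar\gamma^2]. \tag{C1}
$$

The channel-averaged pattern of a triangle is $w_2(\boldsymbol\Omega\cdot\mathbf n)$. Let $\hat{\mathbf d}$ be the direction of the baseline, and set $\xi=\mathbf n\cdot\hat{\mathbf d}$. The plane-wave expansion gives

$$
\bar\gamma=j_0(x)-\tfrac{10}7j_2(x)P_2(\xi)+\tfrac1{14}j_4(x)P_4(\xi).
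$$

The dipole response is minus the derivative of $\bar\gamma$ along $\mathbf v$ with respect to the vector $x\hat{\mathbf d}$:

$$
\bar q=-(\mathbf v\cdot\hat{\mathbf d})\,\partial_x\bar\gamma-\frac{\mathbf v\cdot\mathbf n-\xi\,\mathbf v\cdot\hat{\mathbf d}}{x}\,\partial_\xi\bar\gamma . \tag{C2}
$$

In the rotating frame, $\xi=\frac{\sqrt3}2\cos\varphi$ and

$$
\mathbf v=\cos\theta_{\rm E}\,(\cos\varphi,-\sin\varphi,0)+\sin\theta_{\rm E}\,(0,0,1).
$$

The polar part of $\mathbf v$ contributes a term odd in $\xi$, which averages to zero. The dipole caused by the orbital velocity contributes a term odd in $\varphi$, which also averages to zero.

For the unit vector along the ecliptic part of $\mathbf v$, the two coefficients in Eq. (C2) are

$$
\mathbf v\cdot\hat{\mathbf d}=p\equiv1-\tfrac23\xi^2,\qquad 
\mathbf v\cdot\mathbf n-\xi p=\tfrac23\xi^3 .
$$

The yearly averages of $\xi^2$, $\xi^4$ and $\xi^6$ are $3/8$, $27/128$ and $135/1024$. They give the following averages.

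| $P_2$ | $P_4$ | $p$ | $pP_2$ | $pP_4$ | $\frac23\xi^3P_2'$ | $\frac23\xi^3P_4'$ |
|---|---|---|---|---|---|---|
| $\frac1{16}$ | $-\frac{111}{1024}$ | $\frac34$ | $-\frac3{128}$ | $-\frac{243}{4096}$ | $\frac{27}{64}$ | $\frac{495}{1024}$ |

We insert these values and use the recurrences

$$
(2\ell+1)j_\ell'=\ell j_{\ell-1}-(\ell+1)j_{\ell+1},\qquad 
(2\ell+1)j_\ell/x=j_{\ell-1}+j_{\ell+1}.
$$

The mean of $\bar\gamma$ is then $\gamma$ and the mean of $\bar q$ is $q\cos\theta_{\rm E}$, with $\gamma$ and $q$ as in Eq. (16). The mean of $\bar\gamma^2$ is at least $\gamma^2$. Substituting

$$
Q=\frac{\epsilon sq}{(1+s)^2-s^2\gamma^2}\,Q_0
$$

and Eq. (C1) into Eq. (5) yields Eq. (17).

### 2. Equation (19)

Table I lists the function $J$ of Eq. (11), with $y=s$ and $x=7f$. The free-fall rows use Eq. (16) and $h^2\Omega_{\rm gw}=6.0\times10^{-13}$. The coaxial rows use Eq. (12) and $h^2\Omega_{\rm gw}=2.6\times10^{-13}$.

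**TABLE I.** Values of the closed-form expressions that enter the SNR.

| $f$ [Hz] | 0.20 | 0.25 | 0.30 | 0.35 | 0.40 | 0.45 | 0.50 |
|---|---|---|---|---|---|---|---|
| $\nu$ | 1.518 | 1.213 | 1.104 | 1.057 | 1.035 | 1.024 | 1.018 |
| Free fall: $s$ | 2.445 | 1.566 | 0.996 | 0.655 | 0.448 | 0.318 | 0.233 |
| $q$ | 0.330 | 0.369 | 0.383 | 0.374 | 0.343 | 0.294 | 0.232 |
| $\gamma$ | 0.694 | 0.548 | 0.392 | 0.237 | 0.094 | −0.030 | −0.128 |
| $100J$ | 7.25 | 5.70 | 3.80 | 2.21 | 1.13 | 0.50 | 0.19 |
| Coaxial: $s$ | 1.059 | 0.679 | 0.432 | 0.284 | 0.194 | 0.138 | 0.101 |
| $q$ | 0.579 | 0.627 | 0.624 | 0.573 | 0.478 | 0.351 | 0.202 |
| $\gamma$ | 0.542 | 0.330 | 0.109 | −0.102 | −0.287 | −0.433 | −0.530 |
| $100J$ | 9.60 | 6.54 | 3.55 | 1.60 | 0.61 | 0.18 | 0.03 |

Simpson's rule gives $\int J\,df=8.5\times10^{-3}$ Hz in both cases. We omit the positive contribution above 0.5 Hz. With $\epsilon^2T_{\rm obs}=764$ s and $\cos^2\theta_{\rm E}=0.964$, the SNR is 5.0 for the free-fall formation and 5.1 for the coaxial pair.

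For the last line of Eq. (19), set $h^2\Omega_{\rm gw}=1.5\times10^{-13}$ and $\sigma=2s$. Between 0.2 and 0.3 Hz we use $F\le bs$. The values of $s$ are one quarter of those in the free-fall row, and the integral is $0.0212$ Hz. Above 0.3 Hz we use $F\le4a^2s^2$ and $s\le7.43\times10^{-3}f^{-3}$, which contributes at most $0.0084$ Hz. Therefore

$$
{\rm SNR}^2\le764\times0.0296<23
$$

for every geometry. The bound increases with $\Omega_{\rm gw}$, so all smaller amplitudes are excluded as well. It depends only on $\sigma$, which gives the scaling to four triangles quoted in Sec. IV B.
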